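\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\RHom}{\mathbb{R}\mathrm{Hom}}
\newcommand{\Cohom}{\mathrm{Cohom}}
\newcommand{\lot}{\otimes^{\mathbb{L}}_A}
\newcommand{\ot}{\otimes_\tau}
\newcommand{\cotens}{\mathbin{\square}_C}
\newcommand{\lcot}{\mathbin{\square}^{\mathbb{L}}_C}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\dco}{D^{\mathrm{co}}}
\newcommand{\dct}{D^{\mathrm{ctr}}}
\newcommand{\thick}{\mathbf{thick}}
\DeclareMathOperator*{\holim}{holim}

\title[Koszul duality for nonsmooth Calabi--Yau structures]{A short proof of Koszul duality for nonsmooth Calabi--Yau structures}
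\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Calabi--Yau algebras, Koszul duality, twisting cochains}

\begin{document}

\begin{abstract}
Booth, Chuang and Lazarev proved that Koszul duality between dg algebras and dg coalgebras exchanges Calabi--Yau with symmetric, Gorenstein with Frobenius, and smoothness with a form of properness. We give a short proof of their theorem, including its twisted versions. It consists of a few identities between twisted tensor products and a cancellation lemma for linear duals. The only duality theorem it quotes is Positselski's, for one-sided modules.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A Calabi--Yau structure on a dg algebra is a self-duality of its diagonal bimodule. It comes in two forms, according to whether one dualises over the enveloping algebra or over the ground field \cite{Gin,BD}, and Koszul duality exchanges the two. Booth, Chuang and Lazarev \cite{BCL} showed that this exchange needs no finiteness hypotheses if the Koszul dual is regarded as a coalgebra, and that it has a one-sided counterpart.

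In this paper we give a short proof of their main theorem. A \textbf{Koszul duality pair} $(A,C)$ consists of an augmented dg algebra $A$, a conilpotent dg coalgebra $C$, and a quasi-isomorphism $\Omega C\to A$ of augmented dg algebras. The basic examples are $(A,BA)$ and $(\Omega C,C)$. The properties below are recalled in Definitions \ref{algdef} and \ref{cogdef}.

\begin{thmx}[{\cite[Theorem A and Theorem 8.3]{BCL}}]\label{thma}
Let $(A,C)$ be a Koszul duality pair and $d$ an integer. In each row of the following table, $A$ has the first property if and only if $C$ has the second.
\begin{center}
\begin{tabular}{r|l|l}
 & Property of $A$ & Property of $C$\\ \hline
(1) & regular & proper\\
(2) & smooth & strongly proper\\
(3) & proper local & regular\\
(4) & strongly proper local & smooth\\ \hline
(5) & $d$-Gorenstein & $d$-Frobenius\\
(6) & $d$-Calabi--Yau & $d$-symmetric\\
(7) & twisted Calabi--Yau & twisted symmetric\\ \hline
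(8) & $d$-Frobenius & $d$-Gorenstein\\
(9) & $d$-symmetric & $d$-Calabi--Yau\\
(10) & twisted symmetric & twisted Calabi--Yau
\end{tabular}
\end{center}
\end{thmx}

To our knowledge, the only earlier proof in this generality is that of \cite{BCL}. Holstein and Rivera \cite{HR} treat the smooth and proper cases, where they also handle dg categories and lifts to cyclic homology. Like \cite{BCL}, we match objects and duality functors across Koszul duality, and we start from Positselski's theorem (\ref{pos} below). There are three simplifications.

The first is that the two-sided statements become instances of the one-sided ones. The enveloping twisting cochain $C^e\to A^e$ is acyclic, by a short argument from Positselski's theorem (\ref{env}). We therefore need not quote bimodule Koszul duality from \cite{GHLR}. Nor do we need the separate two-sided results \cite[3.10, 3.15, 3.20]{BCL}, or any comparison of module categories involving $B(A^e)$ and $\Omega(C^e)$.

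The second is that we compute only with twisted tensor products and twisted Homs. These are already cofree or free, so the derived functors in the definitions can be evaluated on them directly. For instance, monoidality of Koszul duality reduces to the identity $C\cotens C\cong C$ (\ref{mon}).

The third is that every contramodule in the theorem is, up to weak equivalence, the ordinary linear dual of a comodule, and twisting it is dual to taking a cotensor product. Together with the second point, this removes the derived five functor formalism \cite[2.1--2.3]{BCL}, the co-contra correspondence, and the transport of twists across that correspondence \cite[4.5]{BCL}.

Several ingredients are known, and we reprove them to keep the argument complete. Bimodule Koszul duality is due to Keller \cite{Kel} and, in greater generality, to Guan, Holstein, Lazarev and Rasmussen \cite{GHLR}; our use of two-sided twisted tensor products and cotensor products follows Keller. That the cobar construction respects tensor products up to quasi-isomorphism is also known, see e.g.\ \cite{HL}. Twisted tensor products and their linear duals are treated systematically in \cite{Av}. Propositions \ref{duals} and \ref{mon} are versions of \cite[3.7, 3.9, 3.11, 3.18]{BCL}. The use of freeness in \ref{duals}(3), and the idea in \ref{cancel} of forcing reflexivity by dualising twice, also come from \cite{BCL}.

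\subsection{Layout of the paper}
Section 2 consists of definitions. Section 3 computes the effect of Koszul duality on duals and on tensor products. Section 4 contains the cancellation lemma, and Section 5 deduces Theorem \ref{thma}.

\subsection{Notation and conventions}
The ground field is $k$. All objects are differential graded, with differentials of degree $1$, and the Koszul sign rule is in force. Algebras are augmented and coalgebras are conilpotent. The graded linear dual of $V$ is $V^*$. The words `cofree', `free', `injective' and `projective' refer to underlying graded objects.

Modules, comodules and contramodules are right ones unless stated otherwise. Left ones are right ones over the opposite $A^\circ$ or $C^\circ$. Bimodules are modules over $A^e=A^\circ\otimes A$, and similarly for $C^e=C^\circ\otimes C$, which is again conilpotent. Swapping the factors identifies $A^e$ and $C^e$ with their opposites. We write $n_0\otimes n_1$ for a right coaction, $n_{-1}\otimes n_0$ for a left coaction, and $c_1\otimes c_2$ for a comultiplication. The symbol $\simeq$ means isomorphism in the relevant derived, coderived or contraderived category.

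\section{Preliminaries on algebras and coalgebras}
The definitions in this section are those of \cite{BCL}, with a uniform notation for the three duality functors.

\subsection{Modules}
For an $A$-module $M$ put $\DD_A(M)=\RHom_A(M,A)$, a left $A$-module. A module is \textbf{perfect} if it is compact in the derived category $D(A)$, or equivalently lies in the thick subcategory $\thick(A)$. A bimodule $L$ is \textbf{invertible} if there is a bimodule $L^{-1}$ with $L\lot L^{-1}\simeq A\simeq L^{-1}\lot L$.

\begin{defn}\label{algdef}
An algebra $A$ is:
\begin{enumerate}
\item \textbf{regular} if $k$ is perfect over $A$, and \textbf{smooth} if $A$ is perfect over $A^e$;
\item \textbf{proper local} if $A\in\thick(k)$ in $D(A)$, and \textbf{strongly proper local} if $A\in\thick(k)$ in $D(A^e)$;
\item \textbf{$d$-Gorenstein} if $\DD_A(k)[d]\simeq k$ in $D(A^\circ)$;
\item \textbf{$d$-Calabi--Yau} if $\DD_{A^e}(A)[d]\simeq A$ in $D(A^e)$, and \textbf{twisted Calabi--Yau} if $\DD_{A^e}(A)$ is invertible;
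\item \textbf{$d$-Frobenius} if $A^*\simeq A[d]$ in $D(A^\circ)$;
\item \textbf{$d$-symmetric} if $A^*\simeq A[d]$ in $D(A^e)$, and \textbf{twisted symmetric} if $A^*$ is invertible.
\end{enumerate}
\end{defn}
In \cite{BCL}, condition (3) is phrased in $D(A^e)$. This makes no difference, since the right action on both sides is through the augmentation.

\subsection{Comodules and contramodules}
We refer to \cite{Pos} for background. A comodule is \textbf{coacyclic} if, up to homotopy, it can be built from totalisations of short exact sequences using shifts, cones and direct sums. \textbf{Contraacyclic} contramodules are defined in the same way with products. A \textbf{weak equivalence} is a map with coacyclic, respectively contraacyclic, cone. Inverting these gives the categories $\dco(C)$ and $\dct(C)$. Derived functors are computed on injective comodules and projective contramodules.

If $N$ is a right comodule then $N^*$ is a left contramodule, and vice versa. This functor is exact and turns sums into products, so it preserves weak equivalences. It takes injectives to projectives.

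If $N$ is finite dimensional then $N^*$ is also a left comodule. For any comodule $N$, with finite dimensional subcomodules $N_i$, and any contramodule $Q$, put
\[
\DD_C(N)=\holim_i N_i^*\in\dco(C^\circ),\qquad
\DD^C(Q)=\RHom^C(Q,C^*)\in\dct(C^\circ).
\]
Here $\Hom^C$ denotes maps of contramodules. (In \cite{BCL} the object $\DD_C(N)$ is written $N^*$ or $D(N)$. For us a star always means the ordinary dual.)

The \textbf{cotensor product} $N\cotens Y$ of a right and a left comodule is the equaliser of $N\otimes Y\rightrightarrows N\otimes C\otimes Y$. A bicomodule $X$ is \textbf{invertible} if there is a bicomodule $X^{-1}$ with $X\lcot X^{-1}\simeq C\simeq X^{-1}\lcot X$.

For a left comodule $Y$ and a left contramodule $Q$, let $\Cohom(Y,Q)$ be the coequaliser of the maps $\Hom(C\otimes Y,Q)\rightrightarrows\Hom(Y,Q)$ given by the coaction and the contraaction. The \textbf{twist} of a bicontramodule $Q$ by an invertible bicomodule $X$ is the bicontramodule ${}_XQ=\mathbb{R}\Cohom(X^{-1},Q)$; this is the left-handed form of \cite[4.4]{BCL}. When $Q=N^*$, the coequaliser above is the dual of the equaliser defining $N\cotens Y$. Hence for every bicomodule $N$ we have
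\begin{equation}\label{twist}
{}_X(N^*)\simeq (N\lcot X^{-1})^*.
\end{equation}

\begin{defn}\label{cogdef}
Put $C^\vee=\DD^{C^e}(C^*)$. A coalgebra $C$ is:
\begin{enumerate}
\item \textbf{proper} if $C$ is compact in $\dco(C)$, and \textbf{strongly proper} if $C$ is compact in $\dco(C^e)$;
\item \textbf{regular} if $k\in\thick(C)$ in $\dco(C)$, and \textbf{smooth} if $C\in\thick(C^e)$ in $\dco(C^e)$;
\item \textbf{$d$-Frobenius} if $\DD_C(C)[d]\simeq C$ in $\dco(C^\circ)$;
\item \textbf{$d$-symmetric} if $\DD_{C^e}(C)[d]\simeq C$ in $\dco(C^e)$, and \textbf{twisted symmetric} if $\DD_{C^e}(C)$ is invertible;
\item \textbf{$d$-Gorenstein} if $\DD^C(k)[d]\simeq k$ in $\dct(C^\circ)$;
\item \textbf{$d$-Calabi--Yau} if $C^*\simeq C^\vee[d]$ in $\dct(C^e)$, and \textbf{twisted Calabi--Yau} if $C^*\simeq{}_X(C^\vee)$ for some invertible bicomodule $X$.
\end{enumerate}
\end{defn}

\section{Koszul duality}

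\subsection{One-sided duality}
A \textbf{twisting cochain} is a map $\tau\colon C\to A$ of degree $1$ such that $d\tau+\tau d+\tau*\tau=0$, where $*$ is convolution. We require it to vanish on the coaugmentation and to land in the augmentation ideal. Twisting cochains correspond to maps $\Omega C\to A$ of augmented algebras, and $\tau$ is \textbf{acyclic} if its map is a quasi-isomorphism. So a Koszul duality pair is the same thing as an acyclic twisting cochain, and we fix one for the rest of the paper.

Let $M$ be a module and $N$ a comodule, on the appropriate sides. The \textbf{twisted tensor products} $M\ot N$ and $N\ot M$ are obtained by adding to the usual differentials the terms
\[
m\otimes n\mapsto-(-1)^{|m|}m\tau(n_{-1})\otimes n_0,\qquad
n\otimes m\mapsto(-1)^{|n_0|}n_0\otimes\tau(n_1)m.
\]
Define
\[
FN=N\ot A,\qquad GM=M\ot C,\qquad JM=\Hom_A(C\ot A,M).
\]
Then $FN$ is a module, $GM$ is a cofree comodule, and $JM$ is a free contramodule with underlying graded object $\Hom(C,M)$. The functor $F$ is left adjoint to $G$. The unit is $n\mapsto n_0\otimes1\otimes n_1$, and the counit is $m\otimes c\otimes a\mapsto\epsilon(c)ma$, where $\epsilon$ is the counit of $C$.

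We use the same letters for the mirror images of these functors on left objects. These are the functors attached to $-\tau\colon C^\circ\to A^\circ$, which is an acyclic twisting cochain because $\Omega(C^\circ)\cong(\Omega C)^\circ$.

\begin{thm}[Positselski {\cite[\S6.5]{Pos}}]\label{pos}
Let $\tau\colon C\to A$ be an acyclic twisting cochain.
\begin{enumerate}
\item The adjunction $F\dashv G$ descends to an adjoint equivalence of triangulated categories $\dco(C)\simeq D(A)$. That is, both functors preserve weak equivalences, and the unit and counit are weak equivalences.
\item The functor $J$ descends to a triangle equivalence $D(A)\to\dct(C)$.
\end{enumerate}
\end{thm}

By (1), $F$ and $G$ are also inverse equivalences of the $\infty$-categorical localisations, so they preserve homotopy limits. Since $Gk=C$ and $Fk=A$, we also have $FC\simeq k$ and $GA\simeq k$.

Every module $FN$ is cofibrant. Indeed, by conilpotency the kernels $N_{(p)}$ of the iterated reduced coactions form an exhaustive filtration of $N$ with trivial subquotients. So $FN$ is filtered with untwisted subquotients $(N_{(p)}/N_{(p-1)})\otimes A$.

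\begin{prop}\label{duals}
For every comodule $N$ and module $M$:
\begin{enumerate}
\item $\DD_C(N)\simeq G\,\DD_A(FN)$;
\item $(GM)^*\cong J(M^*)$;
\item $\DD^C(JM)\simeq(GM)^*$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) For finite dimensional $N$ there is a natural isomorphism of left modules
\[
F(N^*)=A\ot N^*\longrightarrow\Hom_A(FN,A),\qquad a\otimes\phi\mapsto[\,n\otimes b\mapsto a\phi(n)b\,].
\]
It respects differentials because on both sides the twisting term takes $a\otimes\phi$ to the map $n\otimes1\mapsto-(-1)^{|a|}a\phi(n_0)\tau(n_1)$. In general, $FN$ is the filtered colimit of the cofibrant modules $FN_i$, and filtered colimits of modules are homotopy colimits. Hence
\[
G\,\DD_A(FN)\simeq G\holim_i F(N_i^*)\simeq\holim_i GF(N_i^*)\simeq\holim_i N_i^*.
\]

(2) Since $GM=M\otimes_A(A\ot C)$, the hom-tensor adjunction gives
\[
(GM)^*\cong\Hom_{A^\circ}(A\ot C,M^*)=J(M^*).
\]

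(3) Let $u\colon C\to GFC$ be the unit, and recall that $JM=\Hom_A(FC,M)$. As $G$ is a dg functor, the map
\[
JM\otimes C\to GM,\qquad g\otimes c\mapsto G(g)(uc)=g(c_1\otimes1)\otimes c_2
\]
is a chain map of right comodules. Its dual is a chain map of left contramodules $(GM)^*\to\Hom(JM,C^*)$. On graded objects this is the map
\[
\Hom(M,C^*)\to\Hom(\Hom(C,M),C^*)
\]
that extends a linear map on $M$ to a contramodule map on the free contramodule $\Hom(C,M)$. It is therefore an isomorphism onto $\Hom^C(JM,C^*)$. This Hom is already derived, because $JM$ and $C^*$ are free.
\end{proof}

\subsection{Bimodule duality}
Let $1$ denote the unit of the convolution product, and put
\[
\tau^e=(-\tau)\otimes1+1\otimes\tau\colon C^e\to A^e.
\]
The two summands are twisting cochains which anticommute under convolution, so $\tau^e$ is a twisting cochain.

\begin{lem}\label{env}
The twisting cochain $\tau^e$ is acyclic.
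\end{lem}
\begin{proof}
Let $\sigma\colon E\to R$ be any twisting cochain and $f\colon\Omega E\to R$ its algebra map. Let $G_0$ be the functor $G$ for the universal twisting cochain $E\to\Omega E$, which is acyclic. The unit $u_\sigma\colon k\to R\otimes_\sigma E$ factors as
\[
k\longrightarrow G_0(\Omega E)\xrightarrow{\ G_0(f)\ }G_0(R)=R\otimes_\sigma E.
\]
By \ref{pos}(1), the first map is a weak equivalence, and the second is one exactly when $f$ is a quasi-isomorphism. So $\sigma$ is acyclic if and only if $u_\sigma$ is a weak equivalence of comodules.

Now $u_{\tau^e}=u_{-\tau}\otimes u_\tau$ is a tensor product of two weak equivalences. Tensoring over $k$ with a fixed comodule is exact and preserves direct sums, so it preserves coacyclic comodules. Hence $u_{\tau^e}$ is a weak equivalence.
\end{proof}

Thus \ref{pos} and \ref{duals} apply to $\tau^e$. Write $F^e,G^e,J^e$ for its functors. These coincide with their mirror images, since swapping the factors carries $-\tau^e$ to $\tau^e$. Moving the opposite factor to the left gives
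\[
F^eN=A\ot N\ot A,\qquad G^eM=C\ot M\ot C.
\]

\begin{prop}\label{mon}
We have $F^eC\simeq A$, and so $G^eA\simeq C$. For bimodules $L$ and $M$ we have
\[
G^eL\lcot G^eM\simeq G^e(L\lot M).
\]
Consequently $L$ is invertible if and only if $G^eL$ is, and then $(G^eL)^{-1}\simeq G^e(L^{-1})$.
\end{prop}
\begin{proof}
For any bimodule $L$, the one-sided counit $FGL=L\ot C\ot A\to L$ is a map of bimodules, and it is a quasi-isomorphism by \ref{pos}(1). For $L=A$ this says that $F^eC\simeq A$. For general $L$, since $FGL$ is a cofibrant right module, it gives
\[
L\lot M\simeq FGL\otimes_AM=L\ot C\ot M.
\]
The bicomodules $G^eL$ and $G^eM$ are cofree, so their cotensor product is already derived. The isomorphism $\Delta\colon C\to C\cotens C$ is a map of bicomodules, so it commutes with the twisting terms. It therefore gives
\[
G^eL\cotens G^eM\cong C\ot L\ot C\ot M\ot C=G^e(L\ot C\ot M).
\]
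The last assertion follows because $G^e$ is an equivalence.
\end{proof}

\section{Invertible modules and duals}
Let $L$ be an invertible bimodule. The functors $L\lot-$ and $-\lot L$ are autoequivalences of $D(A^e)$, so their right adjoints $\RHom_{A^\circ}(L,-)$ and $\RHom_A(L,-)$ are their inverses. For any bimodule $M$, the hom-tensor adjunction therefore gives
\begin{equation}\label{dualinv}
(M\lot L)^*\simeq L^{-1}\lot M^*,\qquad (L\lot M)^*\simeq M^*\lot L^{-1}.
\end{equation}
Taking $M=A$ in both formulas, we find that $A^*$ commutes with $L^{-1}$:
\begin{equation}\label{central}
L^{-1}\lot A^*\simeq L^*\simeq A^*\lot L^{-1}.
\end{equation}

\begin{lem}[Cancellation]\label{cancel}
Let $L$ be an invertible bimodule and $d$ an integer.
\begin{enumerate}
\item In $D(A^e)$, we have $A^*\simeq L\lot A^{**}$ if and only if $A^*\simeq L$.
\item In $D(A^\circ)$, we have $A^*\simeq A^{**}[d]$ if and only if $A^*\simeq A[d]$.
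\end{enumerate}
\end{lem}
\begin{proof}
The dual of an infinite dimensional vector space has strictly larger dimension. So if $A^{***}\simeq A^*$ as complexes, then each $H^i(A)$ is finite dimensional, and the natural bimodule map $A\to A^{**}$ is a quasi-isomorphism.

(1) If $A^*\simeq L$ then $L\lot A^{**}\simeq L\lot L^*\simeq A^*$ by \eqref{central}. Conversely, suppose that $A^*\simeq L\lot A^{**}$. Dualising with \eqref{dualinv} gives $A^{**}\simeq A^{***}\lot L^{-1}$. Using the hypothesis again and then \eqref{central}, we obtain
\[
A^{***}\simeq A^{**}\lot L\simeq L^{-1}\lot A^*\lot L\simeq A^*.
\]
So $A^{**}\simeq A$, and the hypothesis becomes $A^*\simeq L$.

(2) Each of the two conditions, combined with its dual, gives $A^{***}\simeq A^*$ as complexes. So under either condition $A\to A^{**}$ is a quasi-isomorphism, and the conditions coincide.
\end{proof}

\section{The main theorem}

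\begin{proof}[Proof of Theorem \ref{thma}]
\emph{Rows (1)--(4).} The triangle equivalences $G$ and $G^e$ preserve and reflect compactness and membership of thick subcategories. They satisfy
\[
Gk=C,\qquad GA\simeq k,\qquad G^ek=C^e,\qquad G^eA\simeq C.
\]
So they carry the four conditions of \ref{algdef}(1),(2) to those of \ref{cogdef}(1),(2), in order.

\emph{Rows (5)--(7).} Apply \ref{duals}(1) to $N=C$, first for $\tau$ and then for $\tau^e$. Since $FC\simeq k$ and $F^eC\simeq A$, we get
\[
\DD_C(C)\simeq G\,\DD_A(k),\qquad \DD_{C^e}(C)\simeq G^e\,\DD_{A^e}(A).
\]
Comparing with $C=Gk$ and $C\simeq G^eA$ gives (5) and (6). Row (7) follows because $G^e$ preserves and reflects invertibility (\ref{mon}).

\emph{Rows (8)--(10).} By \ref{duals}(2) we have $k\simeq(GA)^*\cong J(A^*)$, both as left and as right contramodules. Likewise $C^*\simeq(G^eA)^*\cong J^e(A^*)$. Now \ref{duals}(3) and (2), with $M=A^*$, give
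\[
\DD^C(k)\simeq J(A^{**}),\qquad C^\vee\simeq\big(G^e(A^*)\big)^*\cong J^e(A^{**}).
\]
By \ref{mon}, the invertible bicomodules are, up to weak equivalence, the objects $X=G^eL$ with $L$ an invertible bimodule. For such an $X$ we have
\begin{align*}
{}_X(C^\vee)&\simeq\big(G^e(A^*)\lcot G^e(L^{-1})\big)^* &&\text{by \eqref{twist}}\\
&\simeq\big(G^e(A^*\lot L^{-1})\big)^* &&\text{by \ref{mon}}\\
&\simeq J^e(L\lot A^{**}) &&\text{by \ref{duals}(2) and \eqref{dualinv}.}
\end{align*}
Since $J$ and $J^e$ are triangle equivalences, it follows that:
\begin{itemize}
\item $C$ is $d$-Gorenstein if and only if $A^*\simeq A^{**}[d]$ in $D(A^\circ)$;
\item $C$ is $d$-Calabi--Yau if and only if $A^*\simeq A^{**}[d]$ in $D(A^e)$;
\item $C$ is twisted Calabi--Yau if and only if $A^*\simeq L\lot A^{**}$ in $D(A^e)$ for some invertible $L$.
\end{itemize}
By \ref{cancel}, taking $L=A[d]$ in the second case, these conditions say respectively that $A$ is $d$-Frobenius, $d$-symmetric and twisted symmetric.
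\end{proof}

\begin{rmk}
The condition that $A^*$ be invertible is left-right symmetric. Row (10) and its mirror image therefore show that it does not matter on which side one twists $C^\vee$ in \ref{cogdef}(6).
\end{rmk}

\end{document}
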